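\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\val}{\mathrm{val}}

\title{Infinite subgame perfect equilibrium\\in and beyond the difference hierarchy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An infinite game of perfect information need not have a subgame perfect equilibrium. Le Roux proved that it has one, Pareto-optimal in every subgame, if the outcome function is measurable in the Hausdorff difference hierarchy and the preferences are linear, have no infinite ascending chain, and avoid the pattern $z <_a y <_a x \,\wedge\, x <_b z <_b y$. This article gives a short proof of that theorem. The original transfinite constructions are replaced by an auxiliary zero-sum game in which one player advises the other. The only result used without proof is Martin's determinacy theorem. The difference hierarchy plays no role in the argument, so the theorem extends to all Borel and quasi-Borel games.
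\end{abstract}

\section{Introduction}

\noindent In a game of perfect information the players build a path in a tree, one move at a time, and the path determines an outcome. A subgame perfect equilibrium (SPE) prescribes a move at every node in such a way that, wherever the play starts, nobody gains by departing alone from the prescription. On finite trees, backward induction provides one~\cite{Kuhn53}. On infinite trees the basic tool is determinacy, which Martin proved for Borel~\cite{Martin75} and quasi-Borel~\cite{Martin90} winning sets. It yields SPE for two players with opposite preferences over finitely many outcomes~\cite{LP14}.

For other preferences, three outcomes are enough to destroy existence, as in an example of Solan and Vieille~\cite{SV03}. The preferences responsible for this are
\[z <_a y <_a x \quad\wedge\quad x <_b z <_b y,\]
a pattern that Le Roux~\cite{LR15} named the \emph{SPE killer}. He proved that, for linear preferences and outcome functions measurable in the Hausdorff difference hierarchy, the SPE killer and infinite ascending chains are the only obstructions. Without them there is even a \emph{global-Pareto} SPE, whose outcome in each subgame is Pareto-optimal among all outcomes of that subgame \cite[Theorem 16 and Corollary 17]{LR15}.

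The hard case involves two players with opposite preferences, except for one outcome $\bot$ that both rank last. In~\cite{LR15} it is solved by iterating five game transformations transfinitely, within an induction on the number of outcomes, and then by a further transfinite induction along the difference hierarchy.

This article solves the hard case in one step, by deciding whom to blame for $\bot$. Let player $a$ announce a piece of advice before each move. If $\bot$ occurs although $b$ eventually always obeys, $a$ is blamed. If it occurs and $b$ disobeys infinitely often, $b$ is blamed. The resulting game is zero-sum, so it has an SPE. As long as $\bot$ is avoidable at all, each player can escape the blame: $b$ by obeying, and $a$ by giving sound advice and following it herself. Hence this SPE never yields $\bot$, and erasing the advice gives the required SPE of the original game. The argument applies to every quasi-Borel game, an extension that appears to be new.

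Section~\ref{sec:tb} fixes the notation and states Martin's theorem. Section~\ref{sec:mp} contains all the proofs. The separate results of~\cite{LR15} on non-linear preferences are not revisited.

\paragraph{Related works} Lemma~\ref{lem:antagonistic} below is due to Le Roux and Pauly~\cite{LP14}. It is reproved here by the least-strategy argument familiar from parity games~\cite{EJ91}. The layer structure of Lemma~\ref{lem:layers} is that of \cite[Lemma 15]{LR15}, obtained here by a parity argument. The same forbidden pattern governs Pareto-optimal Nash equilibria~\cite{LP21}. Cutting the tree according to the best available layer, as in the proof of Theorem~\ref{thm:main}, is also an idea from~\cite{LR15}.

Letting one player make proposals that the other may reject is a known device. It occurs in the obliging games of Chatterjee, Horn and L\"oding~\cite{CHL10}, where a player must secure one objective while allowing her opponent to meet another. It also occurs in the auxiliary games of Flesch and Predtetchinski~\cite{FP17} and of Brice, Raskin and van den Bogaard~\cite{BRB21}, which characterize SPE plays through an iterative process. The contribution of this article is Lemma~\ref{lem:advice}, where the two-sided blame rule makes a single game of this kind deliver the equilibrium, without iteration.

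\section{Technical background}\label{sec:tb}

\noindent The setting is that of~\cite{LR15}, in ZFC. The empty sequence is written $\epsilon$, and $\sqsubseteq$ ($\sqsubset$) is the (strict) prefix relation.

\begin{definition}[Tree, quasi-Borel set]
A tree over a set $\Sigma$ is a non-empty prefix-closed set $T\subseteq\Sigma^*$ of nodes. It is pruned if every node has a child. Its plays are the $p\in\Sigma^\omega$ whose finite prefixes all lie in $T$, and they form the space $[T]$. The basic open sets are the sets $\{p\in[T]\mid\gamma\sqsubset p\}$ of plays through a node $\gamma$.

The quasi-Borel subsets of $[T]$ form the least class that contains the open sets and is closed under complements, countable unions, and arbitrary unions $\bigcup_j B_j$ where the $B_j$ are contained in pairwise disjoint open sets.
\end{definition}

\noindent Continuous preimages of quasi-Borel sets are quasi-Borel, since preimages respect each clause of the definition. Borel sets are quasi-Borel, and so are the sets of the difference hierarchy, including the variant for uncountable trees in \cite[Definition 4]{LR15}.

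\begin{definition}[Game]
A game $\langle A,T,d,O,v,(<_a)_{a\in A}\rangle$ consists of a non-empty set $A$ of players, a pruned tree $T$, a map $d:T\to A$ giving the owner of each node, a set $O$ of outcomes, a map $v:[T]\to O$, and a strict linear order $<_a$ on $O$ for each player, where $x<_a y$ means that $a$ prefers $y$. The game is quasi-Borel if $v^{-1}(x)$ is quasi-Borel for all $x\in O$.
\end{definition}

\noindent No bound is put on the cardinality of $A$, $T$ or $O$.

\begin{definition}[Profile, deviation, equilibrium]
A profile $s$ assigns to each node $\gamma$ a letter $s(\gamma)$ with $\gamma s(\gamma)\in T$. A strategy of $a$ does so for the nodes owned by $a$ only.
\begin{itemize}
\item A play $p$ follows a profile or strategy $s$ at $\delta$ if $\delta s(\delta)\sqsubset p$. A play $p$ through $\gamma$ follows $s$ from $\gamma$ if it does so at all $\delta$ in the domain of $s$ with $\gamma\sqsubseteq\delta\sqsubset p$.
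\item The play $p^\gamma(s)$ induced by a profile $s$ at $\gamma$ is the unique one that follows $s$ from $\gamma$.
\item An $a$-deviation from $s$ at $\gamma$ is a play $p$ through $\gamma$ that follows $s$ at all $\delta$ with $\gamma\sqsubseteq\delta\sqsubset p$ and $d(\delta)\neq a$. It is profitable if $v(p^\gamma(s))<_a v(p)$.
\item A profile $s$ is an SPE if no player has a profitable deviation at any node. It is global-Pareto if moreover, for every node $\gamma$ and play $p$ through $\gamma$, whenever some player prefers $v(p)$ to $v(p^\gamma(s))$, another one has the opposite preference.
\end{itemize}
\end{definition}

\begin{theorem}[Martin~\cite{Martin90}]\label{thm:martin}
Let every node of a pruned tree $T$ be owned by $a$ or by $b$, let $\gamma\in T$, and let $W\subseteq[T]$ be quasi-Borel. Either $a$ has a strategy such that all plays following it from $\gamma$ are in $W$, or $b$ has a strategy such that no play following it from $\gamma$ is in $W$.
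\end{theorem}

\noindent The usual formulation starts at the root and has alternating moves. One reduces to it by passing to the subtree at $\gamma$ and inserting forced moves. The proof in~\cite{LR15} also rests on Theorem~\ref{thm:martin}, through~\cite{LP14}. This is unavoidable, since \cite[Theorem 16]{LR15} contains it as the case of two opposed players and two outcomes.

\section{Many players with linearly ordered preferences}\label{sec:mp}

\noindent Lemma~\ref{lem:antagonistic} recalls the zero-sum case, and Lemma~\ref{lem:advice} adds a common worst outcome. Lemma~\ref{lem:layers} then allows us to cut an arbitrary game without the SPE killer into games of the latter kind.

\begin{lemma}\label{lem:antagonistic}
Let a quasi-Borel game have outcomes $0,\dots,N$ and two players, $a$ who maximizes and $b$ who minimizes. Then it has an SPE.
\end{lemma}

\begin{proof}
Say that a strategy of $a$ (of $b$) \emph{secures} $k$ at $\gamma$ if all plays following it from $\gamma$ have outcome at least $k$ (at most $k$). Let $\val(\gamma)$ be the greatest $k$ that $a$ can secure at $\gamma$. By Theorem~\ref{thm:martin}, applied to the plays with outcome above $\val(\gamma)$, it is also the least $k$ that $b$ can secure at $\gamma$. It suffices to find for each player one strategy that secures $\val(\gamma)$ at every $\gamma$, for these two strategies form an SPE. By symmetry let us consider $a$.

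Well-order the strategies of $a$, and let $\sigma_\delta$ be the least one that secures $\val(\delta)$ at $\delta$. Set $\sigma(\delta):=\sigma_\delta(\delta)$ at the nodes of $a$. Let $p$ follow $\sigma$ from $\gamma$, and let $\delta,\delta'$ be consecutive nodes of $p$ with $\gamma\sqsubseteq\delta$. The move from $\delta$ to $\delta'$ is compatible with $\sigma_\delta$, so $\sigma_\delta$ still secures $\val(\delta)$ at $\delta'$. Hence $\val(\delta')\geq\val(\delta)$, and in case of equality $\sigma_{\delta'}\leq\sigma_\delta$. So along $p$ the value is eventually constant, and then so is $\sigma_\delta$. For late enough $\delta$ the play $p$ therefore follows $\sigma_\delta$ from $\delta$, whence $v(p)\geq\val(\delta)\geq\val(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:advice}
Let a quasi-Borel game $g$ have two players $a$ and $b$, with preferences
\[\bot<_a 1<_a\dots<_a n\qquad\text{and}\qquad \bot<_b n<_b\dots<_b 1.\]
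Call a play \emph{good} if its outcome is not $\bot$, and assume that every node lies on a good play. Then $g$ has an SPE that induces a good play at every node.
\end{lemma}

\begin{proof}
Let us define a game $\hat g$, played in rounds. Each round starts with a current node $\gamma$ of the tree $T$ of $g$, initially $\epsilon$. First $a$ picks a letter $r$ with $\gamma r\in T$, the \emph{advice}. Then $d(\gamma)$ picks a letter $m$ with $\gamma m\in T$, and $\gamma m$ becomes the current node. Player $b$ \emph{disobeys} in this round if $d(\gamma)=b$ and $m\neq r$. A play $q=r_0m_0r_1m_1\dots$ of $\hat g$ projects to the play $\pi(q):=m_0m_1\dots$ of $g$. Its outcome, which $a$ maximizes and $b$ minimizes, is
\[\hat v(q):=\begin{cases}
v(\pi(q)) & \text{if $\pi(q)$ is good,}\\
0 & \text{if $\pi(q)$ is not good and $b$ disobeys finitely often,}\\
n+1 & \text{if $\pi(q)$ is not good and $b$ disobeys infinitely often.}
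\end{cases}\]
The map $\pi$ is continuous and disobeying infinitely often is a Borel condition, so $\hat g$ is quasi-Borel. By Lemma~\ref{lem:antagonistic} it has an SPE $\hat s$.

Consider the outcome induced by $\hat s$ at a node of $\hat g$ where a round starts.
\begin{itemize}
\item It is not $n+1$, because $b$ would profit by never disobeying again.
\item It is not $0$, because $a$ would profit as follows. She picks a good play through the current node as her target. She advises along the target, and moves along it at her own nodes. Whenever $b$ disobeys, she picks a new good target through the new current node. Either $b$ disobeys infinitely often, or the projected play is the last target and thus good. In both cases the outcome is positive.
\end{itemize}
So the play induced at such a node has a good projection.

Let us now lift each $\gamma\in T$ to a node $\hat\gamma$ of $\hat g$ by inserting the advice prescribed by $\hat s$, and read off a profile $s$ for $g$:
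\[\hat\epsilon:=\epsilon,\qquad r_\gamma:=\hat s(\hat\gamma),\qquad \widehat{\gamma m}:=\hat\gamma\, r_\gamma\, m,\qquad s(\gamma):=\hat s(\hat\gamma\, r_\gamma).\]
Each play $p$ of $g$ lifts accordingly to a play $\hat p$ with $\pi(\hat p)=p$. For $\delta\sqsubset p$, the lift $\hat p$ always follows $\hat s$ at $\hat\delta$. It follows $\hat s$ at $\hat\delta r_\delta$, which is owned by $d(\delta)$, iff $p$ follows $s$ at $\delta$. Therefore $p^\gamma(s)$ lifts to $p^{\hat\gamma}(\hat s)$, and so is good. Likewise a deviation from $s$ at $\gamma$ lifts to a deviation from $\hat s$ at $\hat\gamma$ by the same player. Good plays have the same outcome as their lifts, and $g$ and $\hat g$ have the same preferences over $1,\dots,n$, so no good deviation from $s$ is profitable. The other deviations yield $\bot$, so they are not profitable either.
\end{proof}

\noindent Say that a family $(<_a)_{a\in A}$ \emph{avoids the SPE killer} if there are no $a,b\in A$ and $x,y,z\in O$ with $z<_ay<_ax$ and $x<_bz<_by$.

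\begin{lemma}\label{lem:layers}
Let linear preferences $(<_a)_{a\in A}$ on $O$ avoid the SPE killer and have no infinite ascending chain. Then $O$ is partitioned into linearly ordered finite sets, called \emph{layers}, such that:
\begin{enumerate}
\item\label{it:between} all players prefer every outcome of a higher layer to every outcome of a lower layer;
\item\label{it:within} on each layer, any two preferences are equal or inverse;
\item\label{it:conflict} any two distinct outcomes of a layer are ranked oppositely by some two players.
\end{enumerate}
\end{lemma}

\begin{proof}
Two players cannot disagree on exactly two of the three pairs of a triple. Indeed, suppose that they both rank $z$ below $y$ and disagree on $\{x,y\}$ and $\{x,z\}$. If one put $x$ between $z$ and $y$, the other would rank $y$ below $z$. So one puts $x$ above both and the other puts it below both, which is the SPE killer. Thus, when two players rank a triple differently, they disagree on one pair or on three, and their rankings differ by an odd permutation. Three rankings cannot pairwise differ by odd permutations, so the players rank each triple in at most two ways.

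Write $x\sim y$ if $x=y$ or some two players disagree on $\{x,y\}$. Let $x\sim y\sim z$ be three distinct outcomes. The two rankings of this triple differ on at least two pairs, so they are inverse. Hence $x\sim z$, and two players who agree on $\{x,y\}$ also agree on $\{y,z\}$. So $\sim$ is an equivalence relation. Its classes are the layers, and they satisfy~\ref{it:conflict}. They satisfy~\ref{it:within} because agreement on one pair of a layer spreads, through overlapping pairs, to all its pairs.

If $x<_az<_ax'$ with $x,x'$ in a layer and $z$ outside it, then all players share these two comparisons, contradicting $x\sim x'$. So the layers are intervals for every player, and all players order these intervals alike by definition of $\sim$. This gives~\ref{it:between}. Finally, a layer that is not a singleton carries two inverse preferences. It thus has neither an infinite ascending nor an infinite descending chain, so it is finite.
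\end{proof}

\begin{theorem}\label{thm:main}
Let $g$ be a quasi-Borel game whose linear preferences avoid the SPE killer and have no infinite ascending chain. Then $g$ has a global-Pareto subgame perfect equilibrium.
\end{theorem}

\begin{proof}
For a node $\gamma$, let $L(\gamma)$ be the highest layer containing the outcome of a play through $\gamma$. It exists because there is no infinite ascending chain, and $L$ never goes up along a play. Call $\rho\in T$ an \emph{entry} if $\rho=\epsilon$ or $L$ is lower at $\rho$ than at its parent. For each entry $\rho$ consider the tree
\[T^\rho:=\{\delta\mid \rho\delta\in T \text{ and } L(\rho\delta)=L(\rho)\}.\]
The sets $\rho T^\rho$ partition $T$. By monotonicity and the definition of $L$,
\begin{equation}\label{eq:stay}
\text{every play through $\rho$ with outcome in $L(\rho)$ belongs to $\rho[T^\rho]$.}
\end{equation}
Each node of $\rho T^\rho$ lies on such a play, so in particular $T^\rho$ is pruned.

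By Lemma~\ref{lem:layers}, write $L(\rho)=\{x_1,\dots,x_n\}$ so that each player ranks these outcomes by increasing or by decreasing index. Merge the players of the first kind into one player $a$, and the remaining ones into one player $b$. This defines a two-player game $g^\rho$ on $T^\rho$, where $\delta$ belongs to the merged player containing $d(\rho\delta)$. A play $p$ of $g^\rho$ has outcome $k$ if $v(\rho p)=x_k$ and outcome $\bot$ if $v(\rho p)\notin L(\rho)$, and the preferences are those of Lemma~\ref{lem:advice}. This game is quasi-Borel since $p\mapsto\rho p$ is continuous, and each of its nodes lies on a good play. Let $s^\rho$ be given by Lemma~\ref{lem:advice}, and define a profile $s$ for $g$ by $s(\rho\delta):=s^\rho(\delta)$ for all entries $\rho$ and $\delta\in T^\rho$.

Let $\gamma\in\rho T^\rho$. From $\gamma$ the profile $s$ plays as $s^\rho$, so it induces an outcome $x\in L(\rho)=L(\gamma)$. Suppose that a player $c$ prefers $v(p)$ to $x$, for some play $p$ through $\gamma$. Then $v(p)\in L(\gamma)$, by Lemma~\ref{lem:layers}.\ref{it:between} and maximality of $L(\gamma)$. So another player prefers $x$ to $v(p)$ by Lemma~\ref{lem:layers}.\ref{it:conflict}, which is the Pareto condition. Moreover $p\in\rho[T^\rho]$ by~(\ref{eq:stay}). If $p$ were a $c$-deviation from $s$ at $\gamma$, it would thus give a profitable deviation from $s^\rho$ to the merged player containing $c$. So $s$ is an SPE.
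\end{proof}

\noindent Theorem~\ref{thm:main} implies \cite[Theorem 16]{LR15}. That statement concerns quasi-Borel games without infinite ascending chains, and assumes an ordered partition of $O$ into possibly infinite blocks satisfying items~\ref{it:between} and~\ref{it:within} of Lemma~\ref{lem:layers}. Such a partition excludes the SPE killer: its three outcomes would share a block by item~\ref{it:between}, and would then violate item~\ref{it:within}. The remaining assumption of that statement, that the plays with outcome below any given block form a set of the difference hierarchy, is not needed.

The characterization of \cite[Corollary 17]{LR15} follows too, since the difference hierarchy lies between the two classes of games below. The counterexamples in the proof are the standard ones.

\begin{corollary}
Let $A$ and $O$ be non-empty sets and let $(<_a)_{a\in A}$ be linear preferences on $O$. The following are equivalent.
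\begin{enumerate}
\item The preferences avoid the SPE killer and have no infinite ascending chain.
\item Every quasi-Borel game with these preferences has a global-Pareto SPE.
\item Every game with these preferences in which each $v^{-1}(x)$ is open or closed has an SPE.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. Let us prove $3\Rightarrow1$ by contraposition. If $x_0<_ax_1<_a\cdots$, let $a$ own the root of $\mathbb{N}^*$ and let the first move $k$ yield $x_k$. No first move is optimal, so there is no SPE.

If $z<_ay<_ax$ and $x<_bz<_by$, let $a$ and $b$ alternate on $\{0,1\}^*$, and call the move $1$ \emph{stopping}. The outcome is $y$ if $a$ stops first, $z$ if $b$ stops first, and $x$ if nobody stops. Suppose that there is an SPE, and consider its moves at the nodes $0^k$. If it induces $y$ at $0^{k+1}$, it does so at $0^k$, since $a$ would get $y$ either way and $b$ prefers $y$ to $z$. So if $a$ stops at infinitely many of these nodes, $y$ is induced at all of them and $b$ stops at none. Then $a$ profits by never stopping. Otherwise $a$ never stops from one of her nodes $0^k$ on. Neither does $b$, or else $a$ would profit by stopping just before $b$ does. Then $x$ is induced at $0^{k+1}$, where $b$ profits by stopping. Both cases are contradictory.
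\end{proof}

\end{document}
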